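\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
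\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Arithmeticity of higher Prym representations]{Answer in genus two to the arithmeticity question for higher Prym representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping classes of a closed surface which lift to a given finite covering act on the cohomology of the covering. It has been asked whether the resulting group is always arithmetic in its Zariski closure. We show that it is not: the closed surface of genus two has an unramified Galois covering, of degree a power of $2$, such that the group is thin for this covering and for every covering above it. The same holds for the hyperelliptic mapping class group in every genus. The reason is that these representations contain the monodromy of every family of four-point covers of the line whose ramification indices are powers of $2$. They therefore also have unitary summands with infinite monodromy, and summands whose monodromy is not finitely presented.
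\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Si$ be a closed oriented surface of genus $g\geq 2$. It is classical that its mapping class group $\Mod(\Si)$ acts on $H^1(\Si,\ZZ)$ through the whole group $\Sp(2g,\ZZ)$. More generally, let $\Si'\ra\Si$ be a connected finite covering. The homeomorphisms of $\Si'$ which lift orientation preserving homeomorphisms of $\Si$ induce a group
$$\Ga(\Si')\subset \Sp(H^1(\Si',\ZZ)).$$
Up to finite index, this is the image of what Putman and Wieland \cite{PW} call a higher Prym representation. The first general result on these groups is the following.

\begin{theo}{\bf (Looijenga, \cite{Lo1})}
Let $\Si'\ra\Si$ be an unramified abelian covering. Then, leaving aside a few cases in genus two, $\Ga(\Si')$ is an arithmetic group.
\end{theo}

Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM} proved arithmeticity on each isotypic component for a large class of nonabelian coverings. Looijenga \cite{Lo2} proved it for all Galois coverings which are trivial over a subsurface of genus two with connected boundary. Landesman, Litt and Sawin \cite{LLS} determined the connected Zariski closure of $\Ga(\Si')$ when $g$ is large with respect to the deck group. These results lead to the following problem.

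\begin{question}\label{question}
Is $\Ga(\Si')$ always an arithmetic subgroup of its Zariski closure?
\end{question}

The question is raised in the introduction of \cite{LLS}, following their theorem in large genus. Lucas \cite{Lu} considers the arithmeticity question for arbitrary finite group actions, and also for each isotypic component. A group for which the answer is negative is called \emph{thin}. Branched coverings of the sphere can have thin monodromy, by Deligne and Mostow \cite{DM}. To our knowledge no thin example was known over a base of genus $\geq 2$, with or without branch points.

It is known that in genus two the Zariski closure can be smaller than expected. Markovi\'c \cite{Ma} deduced from a construction of Bogomolov and Tschinkel \cite{BT1} that $\Ga(\Si')$ can have nonzero finite orbits; see \cite{LL} for the hyperelliptic analogue. This does not decide Question \ref{question}, because finite groups are arithmetic.

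Our main result is that Question \ref{question} has a negative answer, and that in genus two it fails for all sufficiently deep coverings.

\begin{theo}\label{main}
Let $\Si$ have genus $2$. There is an unramified Galois covering $\Si_0\ra\Si$, of degree a power of $2$, such that the following hold for every connected finite covering $\Si'\ra\Si$, branched or not, which factors through $\Si_0$.
\begin{enumerate}
\item The group $\Ga(\Si')$ is thin. If $\Si'\ra\Si$ is Galois with group $H$, then the centralizer of $H$ in $\Ga(\Si')$ acts through a thin group on some $H$-isotypic component of $H^1(\Si',\QQ)$.
\item A finite index subgroup of $\Ga(\Si')$ preserves a plane in $H^1(\Si',\CC)$ on which the Hermitian intersection form is definite, and has dense image in the corresponding group $\PU(2)$.
\item A finite index subgroup of $\Ga(\Si')$ preserves a $16$-dimensional subspace of $H^1(\Si',\QQ)$, and acts on it through a group which is not finitely presented.
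\end{enumerate}
The same is true in every genus $g\geq 2$ if $\Mod(\Si)$ is replaced by the hyperelliptic mapping class group.
\end{theo}

For the full mapping class group in genus $g\geq3$ our method does not apply, and we leave Question \ref{question} undecided there.

We deduce Theorem \ref{main} from a more general statement. By a \emph{four-point family} we mean a smooth projective family of connected curves $\sX\ra B$ over a smooth connected algebraic curve, together with a nonconstant morphism $t:B\ra\PP^1\setminus\{0,1,\infty\}$ and a finite $B$-morphism $\sX\ra\PP^1\times B$, such that each $X_b\ra\PP^1$ is unramified outside $\{0,1,t(b),\infty\}$.

\begin{theo}\label{universal}
Let $\Si$ have genus $2$, and let $\sX\ra B$ be a four-point family all of whose ramification indices are powers of $2$. Then there are an unramified Galois covering $\Si_0\ra\Si$ and an embedding
$$H^1(X_b,\QQ)\subset H^1(\Si_0,\QQ)$$
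such that a finite index subgroup of $\Ga(\Si_0)$ preserves this subspace, and acts on it through a finite index subgroup of the monodromy group of $\sX\ra B$.

If the coverings $X_b\ra\PP^1$ are Galois of degree a power of $2$, then the degree of $\Si_0\ra\Si$ can be taken to be a power of $2$. The same statements hold for the hyperelliptic mapping class group in every genus $g\geq2$.
\end{theo}

The covering $\Si_0$ is obtained by the method of Bogomolov and Tschinkel (\cite{BT1}, \cite{BT2}), who create ramification by means of torsion points on elliptic curves. In their work, and in \cite{Ma}, the curve which is finally dominated is a fixed one. Here we choose the torsion points so that one modulus of the initial curve survives every step. The dominated curve then moves, and its monodromy is inherited by the covering.

We then take for $\sX$ families of cyclic coverings of the line, and compare the signatures of Galois conjugate eigenspaces. Two indefinite eigenspaces give thinness, by the criterion of Deligne and Mostow \cite[\S12]{DM}. A definite eigenspace gives a unitary summand with infinite monodromy, as in the work of Catanese and Dettweiler (\cite{CD1}, \cite{CD2}). The use of a fibre product of triangle groups to violate finite presentability is due to Nori \cite{No}.

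\section{Preliminaries and reduction to algebraic families}

\subsection{Arithmetic groups and thin groups}

\begin{defin}
Let $V$ be a finite dimensional $\QQ$-vector space, let $\La\subset\GL(V)$ be a subgroup preserving a lattice $L$, and let $G$ be its Zariski closure, an algebraic group over $\QQ$. Then $\La$ is \emph{arithmetic} if it has finite index in $G(\QQ)\cap\GL(L)$, and \emph{thin} otherwise.
\end{defin}

The definition does not depend on $L$. It is unaffected if we replace $\La$ by a finite index subgroup, or $V$ by a direct sum of copies of $V$.

\begin{lemma}\label{borel}
Assume that $\La\subset\GL(V)$ is arithmetic.
\begin{enumerate}
\item If $W\subset V$ is an invariant subspace, the image of $\La$ in $\GL(W)$ is arithmetic.
\item $\La$ is a lattice in the Lie group $G(\RR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $W$ is a $\QQ$-morphism of $G$ onto the Zariski closure of the image of $\La$. A surjective $\QQ$-morphism of algebraic groups sends arithmetic subgroups to arithmetic subgroups (\cite[Theorem 4.1]{PR}). This proves (1).

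By the same theorem, a $\QQ$-character of $G^0$ has finite image on the Zariski dense subgroup $\La\cap G^0$, and is therefore trivial. So (2) follows from the theorem of Borel and Harish-Chandra, which says that an arithmetic subgroup is a lattice when $G^0$ has no nontrivial $\QQ$-characters (\cite[Theorem 4.13]{PR}).
\end{proof}

\subsection{Lifting mapping classes}

From now on $\Si$ has genus $g\geq2$, and $M\subset\Mod(\Si)$ is the hyperelliptic mapping class group, that is, the centralizer of the class of a hyperelliptic involution $\iota$. By Birman and Hilden \cite{BH}, the quotient $M/\langle\iota\rangle$ is the mapping class group of the sphere with $2g+2$ marked points, and $M=\Mod(\Si)$ if $g=2$.

For a connected finite covering $\Si'\ra\Si$, possibly branched, let $\sL(\Si')$ be the group of homeomorphisms of $\Si'$ which cover a homeomorphism of $\Si$ with class in $M$. We let $\Ga(\Si')$ be its image in $\GL(H^1(\Si',\QQ))$. For $g=2$ this is the group of the introduction.

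\begin{lemma}\label{lift}
\begin{enumerate}
\item The image of $\sL(\Si')\ra M$ has finite index.
\item Assume that $\Si'\ra\Si$ is unramified. If a subgroup $A\subset\sL(\Si')$ has an image of finite index in $M$, then it has an image of finite index in $\Ga(\Si')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every class in $M$ is represented by a homeomorphism fixing the branch points. These homeomorphisms permute the finitely many isomorphism classes of coverings with given degree and branch locus. Those which fix the class of $\Si'$ lift to $\Si'$. This gives (1).

For (2), let $N$ be the kernel of $\sL(\Si')\ra M$. Then $AN$ has finite index in $\sL(\Si')$. Isotopies lift to unramified coverings, so each element of $N$ is isotopic to a deck transformation. Hence $N$ has finite image in $\Ga(\Si')$.
\end{proof}

\begin{defin}
A group $\La\subset\GL(V)$ \emph{occurs in} $\Si'$ if there is an embedding $V\subset H^1(\Si',\QQ)$ such that a finite index subgroup of $\Ga(\Si')$ preserves $V$ and acts on it through a finite index subgroup of $\La$.
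\end{defin}

If $\La$ occurs in $\Si'$, so does its restriction to any invariant subspace of $V$. By Lemma \ref{borel}, if a thin group occurs in $\Si'$, then $\Ga(\Si')$ is thin.

\begin{lemma}\label{up}
Let $\Si'\ra\Si_0\ra\Si$ be connected finite coverings, the second one unramified. If $\La$ occurs in $\Si_0$, then it occurs in $\Si'$.
\end{lemma}

\begin{proof}
The group $\sL(\Si')$ permutes the finitely many intermediate coverings of $\Si'\ra\Si$. So a finite index subgroup $\sL'$ descends to a subgroup of $\sL(\Si_0)$. By Lemma \ref{lift}(1), the image of $\sL'$ in $M$ has finite index. The subspace $H^1(\Si_0,\QQ)\subset H^1(\Si',\QQ)$ is preserved by $\sL'$, and by Lemma \ref{lift}(2) the action on it is through a finite index subgroup of $\Ga(\Si_0)$. The assertion follows.
\end{proof}

\subsection{Algebraic families}

We recall a standard fact.

\begin{lemma}\label{dominant}
If $S\ra S'$ is a dominant morphism of smooth connected complex varieties, the image of $\pi_1(S)$ has finite index in $\pi_1(S')$.
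\end{lemma}

\begin{proof}
Choose a smooth connected locally closed subvariety of $S$ which is a finite unramified covering of a dense open set $U\subset S'$. Its fundamental group has finite index in $\pi_1(U)$, and $\pi_1(U)$ surjects onto $\pi_1(S')$.
\end{proof}

Fix an integer $d\geq1$. Let $S_d\subset\CC^{2g-1}$ be the open set of points $(t,b_1,\dots,b_{2g-2})$ such that $0,1,t^d,b_1,\dots,b_{2g-2}$ are pairwise distinct. Let $\sY\ra S_d$ be the family of smooth projective curves of genus $g$ given by
\begin{equation}\label{Y}
y^2=x(x-1)(x-t^d)\prod_{i=1}^{2g-2}(x-b_i).
\end{equation}
We identify a fibre with $\Si$, compatibly with the hyperelliptic involutions. The variety $S_d$ is a finite unramified covering of the moduli space $M_{0,2g+2}$, whose fundamental group is the pure mapping class group of the marked sphere. Hence the image of $\pi_1(S_d)$ in $\Mod(\Si)$ is a finite index subgroup of $M$.

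Let $k$ be an algebraic closure of the function field $\CC(S_d)$, and let $Y$ be the curve \eqref{Y} over $k$. Given a four-point family $\sX\ra B$, choose a $k$-point of $B$ lying over $t\in k$, and let $X$ be the corresponding fibre.

\begin{prop}\label{reduction}
Assume that there are a connected unramified Galois covering $Z\ra Y$ with group $H$ and a nonconstant morphism $Z\ra X$, both over $k$. Then the monodromy group of $\sX\ra B$ occurs in an unramified Galois covering $\Si_0\ra\Si$ with group $H$.
\end{prop}

\begin{proof}
All the data are defined over a finite extension of $\CC(S_d)$. Spreading them out, we obtain:
\begin{itemize}
\item a smooth connected variety $S$, with dominant morphisms to $S_d$ and to $B$;
\item an unramified $H$-covering $\sZ\ra\sY\times_{S_d}S$, such that $\sZ\ra S$ has connected fibres;
\item a surjective $S$-morphism $\sZ\ra\sX\times_BS$.
\end{itemize}
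Let $\Si_0$ be the fibre of $\sZ$ over a base point of $S$, and let $b\in B$ be the image of that point. Pull-back embeds $H^1(X_b,\QQ)$ in $H^1(\Si_0,\QQ)$, equivariantly for $\pi_1(S)$. By Lemma \ref{dominant}, $\pi_1(S)$ acts on this subspace through a finite index subgroup of the monodromy group of $\sX\ra B$.

A topological trivialization of $\sY$ along a path in $S$ lifts to $\sZ$. So the monodromy of $\sZ\ra S$ is induced by elements of $\sL(\Si_0)$. By Lemma \ref{dominant} again, their images generate a finite index subgroup of $M$. By Lemma \ref{lift}(2), the monodromy group of $\sZ\ra S$ has finite index in $\Ga(\Si_0)$.
\end{proof}

\section{Unramified coverings of hyperelliptic curves}

In this section $k$ is any algebraically closed field of characteristic zero, and curves are smooth, projective and connected. The technique is that of \cite{BT1} and \cite{BT2}. We give the details, since we need to know the cross ratio at each step.

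\begin{defin}
A nonconstant morphism $f:Y\ra C$ \emph{has multiplicity $m$ at} $c\in C$ if $m$ divides the ramification index of $f$ at every point over $c$.

A \emph{$2$-tower} over $Y$ is a composition of unramified Galois coverings, each of degree a power of $2$.
\end{defin}

The Galois closure of a $2$-tower is again unramified, of degree a power of $2$.

\begin{lemma}{\bf (Abhyankar)}\label{abh}
Let $f:Y\ra C$ and $\pi:D\ra C$ be nonconstant. Assume that $f$ has multiplicity $e_\pi(p)$ at $\pi(p)$ for every $p\in D$, where $e_\pi$ denotes the ramification index. Let $Y'$ be a component of the normalization of $Y\times_CD$. Then:
\begin{enumerate}
\item $Y'\ra Y$ is unramified;
\item if $\pi$ is unramified at $p$ and $f$ has multiplicity $m$ at $\pi(p)$, then $Y'\ra D$ has multiplicity $m$ at $p$;
\item if $\pi$ is Galois with group $G$, then $Y'\ra Y$ is Galois, and its group is a subgroup of $G$.
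\end{enumerate}
\end{lemma}

\begin{proof}
At a point of $Y'$ over $(y,p)$, the ramification index of $Y'\ra C$ is the least common multiple of $e_f(y)$ and $e_\pi(p)$. By assumption this equals $e_f(y)$, which gives (1) and (2). Assertion (3) is the usual property of a compositum of fields.
\end{proof}

\begin{lemma}\label{double}
Let $\la\in k\setminus\{0,1\}$. Assume that $f:Y\ra\PP^1$ has multiplicity $2$ at $0,1,\la,\infty$, and multiplicity $m$ at a fifth point $b$. Then some $2$-tower over $Y$ admits a morphism to $\PP^1$ having multiplicity $2m$ at $0,1,\la,\infty$, and multiplicity $m$ at both square roots of $\la$.
\end{lemma}

\begin{proof}
Let $E$ be the elliptic curve $v^2=x(x-1)(x-\la)$, with origin $O$ at infinity.

{\bf Step I.} Apply Lemma \ref{abh} to $f$ and to the double covering $x:E\ra\PP^1$. We get a $2$-tower $Y'\ra Y$ and a morphism $Y'\ra E$ having multiplicity $m$ at a point $P$ over $b$. After composing with the translation by $-P$, it has multiplicity $m$ at $O$.

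{\bf Step II.} Apply Lemma \ref{abh} to this morphism and to the multiplication by $4$ on $E$, which is an unramified Galois covering of degree $16$. We get a $2$-tower $Y''\ra Y'$ and a morphism $h:Y''\ra E$ having multiplicity $m$ at every point of $E[4]$.

{\bf Step III.} Consider $x\circ h$. The fibre of $x$ over each of $0,1,\la,\infty$ is a point of $E[2]$ counted twice. So $x\circ h$ has multiplicity $2m$ at these four points. The duplication formula reads
$$x(2Q)=\frac{(x(Q)^2-\la)^2}{4\,v(Q)^2}.$$
Hence $x(Q)^2=\la$ implies $2Q=(0,0)$, and so $Q\in E[4]$. Therefore $x\circ h$ has multiplicity $m$ at the square roots of $\la$.
\end{proof}

\begin{prop}\label{dominate}
Let $r\geq0$, and let $Y$ be a smooth curve of genus $g\geq 2$ of the form \eqref{Y}, with $d=2^r$. Let $\pi:X\ra\PP^1$ be unramified outside $\{0,1,t,\infty\}$, with all ramification indices dividing $2^{r+2}$. Then some unramified Galois covering $Z$ of $Y$ admits a nonconstant morphism to $X$.

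If $\pi$ is Galois of degree a power of $2$, then the degree of $Z\ra Y$ can be taken to be a power of $2$.
\end{prop}

\begin{proof}
Set $\la_i:=t^{2^{r-i}}$ for $0\leq i\leq r$. Since $\la_0\neq0,1$, no $\la_i$ equals $0$ or $1$. We prove the following by induction on $i$.

\smallskip
$(*_i)$ \emph{Some $2$-tower over $Y$ has a morphism to $\PP^1$ with multiplicity $2$ at $0,1,\la_i,\infty$, and multiplicity $2^{i+1}$ at a fifth point.}
\smallskip

For $i=0$ take the hyperelliptic map $x$, with fifth point $b_1$.

Assume $(*_i)$ with $i<r$, and set $s:=\la_{i+1}$, so that $\la_i=s^2$ and $s\neq0,\pm1$. Lemma \ref{double} gives a morphism from a $2$-tower with multiplicity $2^{i+2}$ at $0,1,s^2,\infty$, and multiplicity $2^{i+1}$ at $-s$. Compose it with the projectivity
$$\varphi(x):=\frac{(1+s)\,x}{x+s},$$
which satisfies
$$\varphi(0)=0,\quad\varphi(1)=1,\quad\varphi(s^2)=s,\quad\varphi(-s)=\infty,\quad\varphi(\infty)=1+s.$$
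The composition has multiplicity $2$ at $0,1,s,\infty$, and multiplicity $2^{i+2}$ at the fifth point $1+s$. This is $(*_{i+1})$.

Since $\la_r=t$, applying Lemma \ref{double} to $(*_r)$ gives a $2$-tower $Y'\ra Y$ and a morphism $Y'\ra\PP^1$ with multiplicity $2^{r+2}$ at $0,1,t,\infty$. By Lemma \ref{abh}, a component $Y''$ of the normalization of $Y'\times_{\PP^1}X$ is unramified over $Y'$, and it dominates $X$. Let $Z$ be the Galois closure of $Y''\ra Y$. If $\pi$ is Galois of degree a power of $2$, then $Y''\ra Y$ is a $2$-tower, which gives the last assertion.
\end{proof}

\section{Curves with cyclic symmetry of order 8 and 32}

\subsection{The eigenspaces and their signatures}

Let $n\geq 8$ be a power of $2$, and let $(a_0,a_1,a_\infty,a_t)$ be odd integers whose sum is divisible by $n$. The smooth projective models $C_t$ of
$$w^n=x^{a_0}(x-1)^{a_1}(x-t)^{a_t}$$
form a four-point family over $T:=\PP^1\setminus\{0,1,\infty\}$. We write
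$$\pi_1(T)=\langle\gamma_0,\gamma_1,\gamma_\infty\mid\gamma_0\gamma_1\gamma_\infty=1\rangle,$$
where $\gamma_s$ is a loop around $s$.

The $n$-th roots of unity act on $w$. Let $W\subset H^1(C_t,\QQ)$ be the part on which they act through faithful characters. It is a vector space over $K:=\QQ(e^{2\pi i/n})$, and the monodromy group $\La\subset\GL(W)$ is $K$-linear. We have
$$W\otimes_\QQ\CC=\bigoplus_{j\in(\ZZ/n)^*}W_j,$$
where $W_j$ is the eigenspace with the same character as $dx/w^j$. The $W_j$ are obtained from $W$ through the different embeddings of $K$ in $\CC$. Thus the projective monodromy representations
$$\rho_j:\pi_1(T)\ra\PGL(W_j)$$
are Galois conjugate to each other.

Let $\mu_s(j)\in(0,1)$ be the fractional part of $ja_s/n$, and let $\mu(j)\in\{1,2,3\}$ be the sum of these four numbers. We use the following classical facts; see \cite[\S2]{DM} for the first and \cite{Yo} for the other two.

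\begin{enumerate}
\item[(H1)] $W_j$ has dimension $2$. Its Hodge numbers $(h^{1,0},h^{0,1})$, which give the signature of the Hermitian form $i\int\alpha\wedge\bar\beta$, are $(\mu(j)-1,\,3-\mu(j))$.
\item[(H2)] If $\mu(j)=2$, then $\rho_j$ is the projective monodromy of a Gauss hypergeometric equation with exponent differences
$$\theta_s(j)=|1-\mu_t(j)-\mu_s(j)|,\qquad s=0,1,\infty.$$
\item[(H3)] Suppose moreover that $\theta_s(j)=1/m_s$, with each $m_s$ a positive integer or $\infty$, and that $\sum_s1/m_s<1$. Then the image of $\rho_j$ is the Fuchsian triangle group of type $(m_0,m_1,m_\infty)$. The kernel of $\rho_j$ is normally generated by the $\gamma_s^{m_s}$ with $m_s<\infty$.
\end{enumerate}

To tell the $\rho_j$ apart, lift the three elements $\rho_j(\gamma_s)$ to matrices $A_s\in\SL(2,\CC)$ with $A_0A_1A_\infty=1$. Two such choices differ by an even number of signs. Hence
$$\tau(j):=\tr(A_0)\,\tr(A_1)\,\tr(A_\infty)$$
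depends only on the conjugacy class of $\rho_j$. If $\mu(j)=2$, write the equation of (H2) in the form $u''+qu=0$. Its exponents are $(1\pm\theta_s)/2$ at $s=0,1$, and $(-1\pm\theta_\infty)/2$ at $\infty$. Therefore
\begin{equation}\label{tau}
\tau(j)=-8\prod_{s=0,1,\infty}\cos(\pi\theta_s(j)).
\end{equation}

\begin{lemma}\label{scalar}
For every $j$, the homomorphism $\La\ra\PGL(W_j)$ has finite kernel.
\end{lemma}

\begin{proof}
An element of the kernel is a scalar $c\in K$. It preserves a lattice, so $c$ is an algebraic integer. It preserves the Hermitian forms on all the eigenspaces, so every conjugate of $c$ has absolute value $1$. By Kronecker's theorem, $c$ is one of the finitely many roots of unity in $K$.
\end{proof}

The next result is a form of the criterion of \cite[\S12]{DM}. We include a proof adapted to our definition of thinness.

\begin{prop}\label{criterion}
Assume that $\mu(j)=\mu(l)=2$, that the image of $\rho_j$ is a Fuchsian triangle group, and that $\tau(j)\neq\tau(l)$. Then $\La$ is thin.
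\end{prop}

\begin{proof}
Let $G$ be the Zariski closure of $\La$ in $\GL(W)$, where $W$ is regarded as a $\QQ$-vector space. It commutes with $K$ and preserves the intersection form. So we have a homomorphism
$$\Phi:G(\RR)\ra\PU(W_j)\times\PU(W_l)\cong\PU(1,1)\times\PU(1,1).$$

{\bf Step I: $\Phi$ is surjective.} The image of $\rho_j$ is Zariski dense in $\PGL(W_j)$. The same then holds for its Galois conjugate $\rho_l$. By Goursat's lemma, the image of $G(\CC)$ in $\PGL(W_j)\times\PGL(W_l)$ is either the whole product or the graph of an isomorphism. Every algebraic automorphism of $\PGL(2,\CC)$ is inner, so the second case would give $\tau(j)=\tau(l)$. Hence the complexification of the differential of $\Phi$ is surjective. Since the target of $\Phi$ is connected, $\Phi$ is surjective.

In particular the kernel $N$ of $G(\RR)\ra\PU(W_j)$ surjects onto $\PU(W_l)$, and so is not compact.

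{\bf Step II.} Suppose that $\La$ is arithmetic. By Lemma \ref{borel}, it is a lattice in $G(\RR)$. The subgroup $\La N$ is closed, because it is the inverse image of a discrete subgroup of $\PU(W_j)$. If $\La$ is a lattice, $N$ is a closed normal subgroup and $\La N$ is closed, then $\La\cap N$ is a lattice in $N$ (\cite[Theorem 1.13]{Ra}). But $\La\cap N$ is finite by Lemma \ref{scalar}. So $N$ has finite volume and is compact, contradicting Step I.
\end{proof}

\subsection{Three families}

We use the three families in the table below, and we denote the corresponding spaces and groups by $W^A,W^B,W^C$ and $\La^A,\La^B,\La^C$. The exponents $(1,1,1,n-3)$ of family $C$ are those used in \cite{CD1} for $n=7$, and in \cite{CD2} for $n$ prime to $6$.

$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
 & n & (a_0,a_1,a_\infty,a_t) & j & n\,(\mu_0,\mu_1,\mu_\infty,\mu_t) & \mu(j) & (\theta_0,\theta_1,\theta_\infty)\\ \hline
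A & 8 & (1,7,7,1) & 3 & (3,5,5,3) & 2 & (\frac14,0,0)\\
 & & & 1 & (1,7,7,1) & 2 & (\frac34,0,0)\\ \hline
B & 8 & (7,1,7,1) & 3 & (5,3,5,3) & 2 & (0,\frac14,0)\\ \hline
C & 32 & (1,1,1,29) & 15 & (15,15,15,19) & 2 & (\frac1{16},\frac1{16},\frac1{16})\\
 & & & 31 & (31,31,31,3) & 3 &
\end{array}
$$

\begin{prop}\label{examples}
\begin{enumerate}
\item The group $\La^A$ is thin. Under each of its finite index subgroups, $W^A$ is a direct sum of copies of one irreducible $\QQ$-representation.
\item The plane $W^C_{31}$ is of Hodge type $(1,0)$. Every finite index subgroup of $\La^C$ has dense image in $\PU(W^C_{31})\cong\PU(2)$.
\item The image $\La^{AB}$ of $\pi_1(T)$ in $\GL(W^A\oplus W^B)$ is not finitely presented.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For family $A$, the image of $\rho_3$ is the triangle group $(4,\infty,\infty)$, by (H3). Formula \eqref{tau} gives $\tau(3)=-4\sqrt2$ and $\tau(1)=4\sqrt2$. So $\La^A$ is thin by Proposition \ref{criterion}.

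A finite index subgroup of $\La^A$ is Zariski dense in each $\PGL(W^A_j)$. Under such a subgroup, $W^A$ is therefore semisimple over $\QQ$ and irreducible over $K$. Its isotypic components over $\QQ$ are $K$-subspaces, so there is only one.

(2) The first assertion is (H1). The image of $\rho_{15}$ is the triangle group $(16,16,16)$, which is Zariski dense in $\PGL(2,\CC)$. Hence the Galois conjugate $\rho_{31}$ has Zariski dense image, and this remains true on finite index subgroups. A Zariski dense subgroup of the compact group $\PU(2)$ is dense.

(3) Let $\De_A$ and $\De_B$ be the images of $\rho_3$ for the two families. By (H3),
$$\De_A=\langle\gamma_0,\gamma_1\mid\gamma_0^4\rangle,\qquad\De_B=\langle\gamma_0,\gamma_1\mid\gamma_1^4\rangle.$$
Let $D$ be the image of $\pi_1(T)$ in $\De_A\times\De_B$. By Lemma \ref{scalar}, $D$ is the quotient of $\La^{AB}$ by a finite subgroup. The intersection $D\cap\De_A$ is the normal closure of $\gamma_1^4$ in $\De_A$. It is infinite, and it has infinite index because the quotient is $\ZZ/4*\ZZ/4$. The same holds for $D\cap\De_B$.

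Choose free subgroups of finite index $F_A\subset\De_A$ and $F_B\subset\De_B$, and set $D_0:=D\cap(F_A\times F_B)$. Then $D_0\cap F_A$ is a nontrivial normal subgroup of infinite index in the free group $F_A$, so it is not finitely generated. Likewise $D_0\cap F_B$ is not finitely generated.

By the theorem of Baumslag and Roseblade \cite{BR}, a subgroup of a product of two free groups is not finitely presented if neither of its intersections with the factors is finitely generated. So $D_0$ is not finitely presented. Finite presentability passes to finite index subgroups and to quotients by finite subgroups. Hence $\La^{AB}$ is not finitely presented.
\end{proof}

\section{Counterexamples to arithmeticity}

\subsection{Proof of Theorem \ref{universal}}

Choose $r\geq 0$ such that all the ramification indices of the family divide $2^{r+2}$, and set $d:=2^r$. Let $Y$ and $X$ be the curves over $k=\overline{\CC(S_d)}$ introduced before Proposition \ref{reduction}. The covering $X\ra\PP^1$ is unramified outside $\{0,1,t,\infty\}$.

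Proposition \ref{dominate} gives an unramified Galois covering $Z\ra Y$ which dominates $X$. Its degree can be taken to be a power of $2$ if $X\ra\PP^1$ is Galois of degree a power of $2$. Proposition \ref{reduction} now gives the theorem for the hyperelliptic mapping class group, which for $g=2$ is all of $\Mod(\Si)$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\sX\ra T$ be the four-point family given by
$$u_0^{32}=x,\qquad u_1^{32}=x-1,\qquad u_t^{32}=x-t.$$
Its fibres are Galois coverings of the line with group $(\ZZ/32)^3$, and the families $A$, $B$, $C$ are quotients of it. Thus $W^A$, $W^B$, $W^C$ are monodromy invariant subspaces of $H^1(X_t,\QQ)$.

The subspaces $W^A$ and $W^B$ involve different characters of the Galois group, since $a_0\equiv a_t$ modulo $8$ for $A$, while $a_0\equiv-a_t$ for $B$. So their sum is direct, of dimension $16$.

Let $\Si_0\ra\Si$ be the covering which Theorem \ref{universal} associates with $\sX$. It is unramified and Galois, of degree a power of $2$. By Lemma \ref{up}, the groups $\La^A$, $\La^C$ and $\La^{AB}$ occur in every covering $\Si'$ which factors through $\Si_0$. Assertions (2) and (3) now follow from the corresponding parts of Proposition \ref{examples}. Since $\La^A$ is thin, so is $\Ga(\Si')$.

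Assume finally that $\Si'\ra\Si$ is Galois with group $H$. The group $\Ga(\Si')$ normalizes the finite group $H$, so the centralizer of $H$ has finite index. Choose a finite index subgroup $\Ga'$ of this centralizer which acts on $W^A\subset H^1(\Si',\QQ)$ through a finite index subgroup of $\La^A$.

By Proposition \ref{examples}(1), $W^A$ is a sum of copies of an irreducible $\QQ$-representation $W'$ of $\Ga'$, and $\Ga'$ acts on $W'$ through a thin group. The projections onto the $H$-isotypic components commute with $\Ga'$, so one of them embeds $W'$. By Lemma \ref{borel}, the action on that component is thin. \qed

\begin{rem}
The thinness of $\Ga(\Si')$ uses only family $A$, for which $r=1$ suffices. So the counterexample is already given by an unramified covering of
$$y^2=x(x-1)(x-t^2)(x-b_1)(x-b_2)$$
which dominates the curve $w^8=x(x-1)^7(x-t)$.
\end{rem}

\begin{rem}
In the family $\sZ\ra S$ used for Theorem \ref{main}, the plane $W^C_{31}$ gives a unitary flat subbundle of rank $2$ of the Hodge bundle. Its monodromy is infinite. Thus, unlike the subbundles spanned by the finite orbits of \cite{Ma}, it does not become a trivial local system after any finite base change.
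\end{rem}

\begin{thebibliography}{GLLM}

\bibitem[BR]{BR} G. Baumslag, J. E. Roseblade, \emph{Subgroups of direct products of free groups}, J. London Math. Soc. (2) 30 (1984), 44--52.

\bibitem[BH]{BH} J. S. Birman, H. M. Hilden, \emph{On the mapping class groups of closed surfaces as covering spaces}, Ann. of Math. Studies 66 (1971), 81--115.

\bibitem[BT1]{BT1} F. Bogomolov, Y. Tschinkel, \emph{Unramified correspondences}, Contemp. Math. 300 (2002), 17--25.

\bibitem[BT2]{BT2} F. Bogomolov, Y. Tschinkel, \emph{Couniformization of curves over number fields}, in: Geometric methods in algebra and number theory, Progr. Math. 235 (2005), 43--57.

\bibitem[CD1]{CD1} F. Catanese, M. Dettweiler, \emph{Answer to a question by Fujita on Variation of Hodge Structures}, arXiv:1311.3232.

\bibitem[CD2]{CD2} F. Catanese, M. Dettweiler, \emph{Vector bundles on curves coming from Variation of Hodge Structures}, arXiv:1505.05064.

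\bibitem[DM]{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[GLLM]{GLLM} F. Grunewald, M. Larsen, A. Lubotzky, J. Malestein, \emph{Arithmetic quotients of the mapping class group}, Geom. Funct. Anal. 25 (2015), 1493--1542.

\bibitem[LL]{LL} A. Landesman, D. Litt, \emph{An introduction to the algebraic geometry of the Putman--Wieland conjecture}, Eur. J. Math. 9 (2023).

\bibitem[LLS]{LLS} A. Landesman, D. Litt, W. Sawin, \emph{Big monodromy for higher Prym representations}, Geom. Topol. 29 (2025), 2733--2782.

\bibitem[Lo1]{Lo1} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997), 69--83.

\bibitem[Lo2]{Lo2} E. Looijenga, \emph{Arithmetic representations of mapping class groups}, Algebr. Geom. Topol. 25 (2025), 677--698.

\bibitem[Lu]{Lu} T. Lucas, \emph{Homological representations of low genus mapping class groups}, arXiv:2303.03552.

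\bibitem[Ma]{Ma} V. Markovi\'c, \emph{Unramified correspondences and virtual properties of mapping class groups}, Bull. London Math. Soc. 54 (2022), 2324--2337.

\bibitem[No]{No} M. V. Nori, \emph{A nonarithmetic monodromy group}, C. R. Acad. Sci. Paris S\'er. I Math. 302 (1986), 71--72.

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PW]{PW} A. Putman, B. Wieland, \emph{Abelian quotients of subgroups of the mapping class group and higher Prym representations}, J. London Math. Soc. (2) 88 (2013), 79--96.

\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Yo]{Yo} M. Yoshida, \emph{Fuchsian differential equations}, Vieweg, 1987.

\end{thebibliography}

\end{document}
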